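\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emptyremark}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
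\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Agashe's Conjecture for Artin Twists of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G05, 11G40}

\begin{document}

\begin{abstract}
Let $A/\Q$ be an abelian variety and let $B/\Q$ be its twist by an integral Artin representation that has no nonzero invariants and is unramified at the bad primes of $A/\Q$. Assume that $B(\Q)$ and the Shafarevich-Tate group of $B/\Q$ are finite. If the representation has solvable image, or if $A/\Q$ is modular, we prove that $|B(\Q)|\cdot|B^\vee(\Q)|$ divides the product of the order of the Shafarevich-Tate group, the Tamagawa numbers, and an explicit archimedean factor. The prime $2$ is included. For quadratic twists of elliptic curves, and up to a power of $2$, this divisibility was conjectured by Agashe and proved by Melistas.
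\end{abstract}

\maketitle

\section{Introduction}

Let $B/K$ be an abelian variety over a number field, with dual $B^\vee/K$ and Tamagawa numbers $c_v(B)$. When $B(K)$ and the Shafarevich-Tate group $\Sha(B/K)$ are finite, put
$$R(B/K)=\frac{|\Sha(B/K)|\cdot\prod_{v\nmid\infty}c_v(B)}{|B(K)|\cdot|B^\vee(K)|}.$$
According to the Birch and Swinnerton-Dyer conjecture, $R(B/\Q)$ equals $L(B,1)/\Omega(B)$. This number need not be an integer: it is $1/5$ for $X_0(11)$. Agashe \cite{aga} showed that, under mild hypotheses, the odd part of the denominator of the $L$-value disappears after a quadratic twist. In the appendix of \cite{pal} he stated the arithmetic counterpart of this fact.

\begin{conjecture}\label{conj}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$, and let $D<0$ be a fundamental discriminant coprime to $N$ with $L(E^D,1)\ne0$. Then, up to a power of $2$, the number $|E^D(\Q)|^2$ divides $|\Sha(E^D/\Q)|\cdot\prod_{\ell\mid N}c_\ell(E^D)$.
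\end{conjecture}

Melistas \cite[Theorem 1.2]{mel} proved Conjecture \ref{conj}, without optimality and for twists of either sign. His proof relies on Mazur's torsion theorem and on Weierstrass equations. He later restricted the torsion of twists in higher dimension \cite{meltwists}, and studied a related divisibility involving the first power of the torsion order \cite{meldiv}. On the analytic side, Wiersema and Wuthrich \cite{ww} proved that the normalized $L$-values of an elliptic curve twisted by nontrivial Dirichlet characters of conductor coprime to $N$ are integral, assuming Stevens' conjecture. Two recent preprints announce proofs of Stevens' conjecture \cite{cln} and of the Birch and Swinnerton-Dyer formula for elliptic curves over $\Q$ of analytic rank at most one \cite{oai}. Combined with \cite{ww} and \cite{pal}, they supply the missing power of $2$ for quadratic twists of elliptic curves. They do not give the divisibility for abelian varieties of higher dimension or for more general twists.

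In this paper we treat abelian varieties of any dimension and twists by Artin representations. Let $F/\Q$ be a finite Galois extension with group $G$, and let $M$ be a \emph{$G$-lattice}, i.e., a $\Z[G]$-module that is free of finite rank over $\Z$. The twist $M\otimes A$ of an abelian variety $A/\Q$ is an abelian variety over $\Q$ whose group of $\overline{\Q}$-points is $M\otimes A(\overline{\Q})$ with the diagonal Galois action (see \cite{milne72} and \cite{mrs}). Quadratic twists are the case where $M$ has rank one. Let $c_\infty(A)$ be the number of components of $A(\R)$, and let $b(M)=\dim_{\F_2}H^1(\Gal(\mathbb{C}/\R),M)$. We call $A/\Q$ \emph{modular} if it is a quotient of a power of some $J_1(n)$. Every elliptic curve over $\Q$ is modular.

\begin{theorem}\label{main}
Let $A/\Q$ be an abelian variety of conductor $N$, let $F/\Q$ be a finite Galois extension with group $G$ and discriminant coprime to $N$, and let $M$ be a $G$-lattice with $M^G=0$. Put $B=M\otimes A$, and assume that $B(\Q)$ and $\Sha(B/\Q)$ are finite.
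\begin{enumerate}
\item If $G$ is solvable, or if $A/\Q$ is modular, then
$$|B(\Q)|\cdot|B^\vee(\Q)|\quad\text{divides}\quad c_\infty(A)^{b(M)}\cdot|\Sha(B/\Q)|\cdot\prod_\ell c_\ell(B).$$
\item For arbitrary $G$ and $A/\Q$, the $p$-part of this divisibility holds if $p\le19$, or if $p$ is unramified in $F$, or if $G$ is $p$-solvable (for instance, if $p\nmid|G|$).
\end{enumerate}
\end{theorem}

For quadratic twists we obtain Agashe's conjecture in every dimension and at every prime. A single ramified prime of good reduction is enough.

\begin{corollary}\label{quadratic}
Let $A/\Q$ be an abelian variety of conductor $N$, and let $D$ be a fundamental discriminant with at least one prime divisor that does not divide $N$. Put $B=A^D$, and assume that $B(\Q)$ and $\Sha(B/\Q)$ are finite. This holds if $A/\Q$ is modular and $L(B,1)\neq0$.
\begin{enumerate}
\item The number $|B(\Q)|\cdot|B^\vee(\Q)|$ divides $c_\infty(A)\cdot|\Sha(B/\Q)|\cdot\prod_\ell c_\ell(B)$. If $D$ is positive and coprime to $N$, then the factor $c_\infty(A)$ can be omitted.
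\item Up to a power of $2$, the same number divides $|\Sha(B/\Q)|\cdot\prod_{\ell\mid N}c_\ell(B)$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\dim A=1$, Part (ii) of the corollary recovers the divisibilities of \cite[Theorem 1.2]{mel}, and Part (i) is the case accessible through \cite{ww}, \cite{cln}, and \cite{oai}. Our proofs use none of these results. The factors at $\infty$ and at the primes dividing $D$ are needed in Part (i), see Remark \ref{sharp}.
\end{remark}

\begin{remark}\label{tate}
We do not prove the $p$-part of Theorem \ref{main} when, simultaneously, $A/\Q$ is not modular, $p\ge23$ ramifies in $F$, and $G$ is not $p$-solvable. Tate asked whether $\Z/p\Z$ and $\mu_p$ are the only simple finite flat commutative group schemes of $p$-power order over $\Z$ (see \cite{dsgrh}). Our argument covers the remaining case for every $p$ for which the answer is positive.
\end{remark}

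The idea is that a possible denominator can only grow under two kinds of isogenies: \'etale covers of $A$, and certain enlargements of $M$. We show this in Section \ref{sec2}. In Section \ref{sec3} we apply such isogenies for as long as possible. For $A$ this amounts to minimizing the Faltings height, as Stevens \cite{stevens} did for elliptic curves. After this reduction, the torsion points of $B$ yield equally many classes in $H^1(\Q,B)$, and in Section \ref{sec4} we count these classes by duality. That last step works over every number field (Theorem \ref{core}).

\section{Twists and isogenies}\label{sec2}

Let $F/K$ be a finite Galois extension of number fields with group $G$. An \emph{inertia group} will mean the inertia subgroup of $G$ at a finite prime of $F$. Let $A/K$ be an abelian variety of dimension $g$ with good reduction at the primes that ramify in $F$. Every twist below is assumed to have finite Mordell-Weil and Shafarevich-Tate groups. This property is preserved by isogenies. For positive rational numbers we write $x\mid y$ if $y/x\in\Z$.

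\begin{emptyremark}\label{real}
Let $v$ be a real place of $K$, with complex conjugation $c$. Every $\langle c\rangle$-lattice $\Lambda$ has the form $\Z^a\oplus\Z_-^b\oplus\Z[\langle c\rangle]^e$, where $c$ acts by $-1$ on $\Z_-$. We write $a(\Lambda),b(\Lambda),e(\Lambda)$ for the exponents, and $b_v$ for $b$ when the place matters. The eigenlattices $\Lambda^+$ and $\Lambda^-$ have ranks $a+e$ and $b+e$, and their sum has index $2^e$ in $\Lambda$. The group $(\Lambda\otimes\R/\Z)^c$ has $2^b$ components, and its identity component is $\Lambda^+\otimes\R/\Z$. For $\Lambda=H_1(A(\overline K_v),\Z)$ we have $a=b$ and $a+e=g$, and $A(K_v)$ has $c_v(A)=2^b$ components.
\end{emptyremark}

For a $G$-lattice $M$ we define
$$Q(M,A)=R(M\otimes A/K)\cdot\prod_{v\text{ real}}c_v(A)^{b_v(M)}.$$
Theorem \ref{main} is a statement about the integrality of $Q(M,A)$. Put $M^\vee=\Hom(M,\Z)$.

\begin{lemma}\label{dual}
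We have $Q(M,A)=Q(M^\vee,A^\vee)$.
\end{lemma}

\begin{proof}
The dual of $M\otimes A$ is $M^\vee\otimes A^\vee$. Dual abelian varieties have Shafarevich-Tate groups of the same order \cite[I.6.13]{adt} and the same Tamagawa numbers \cite{mccallum}. Clearly $b_v(M^\vee)=b_v(M)$. Finally, if $\Lambda$ is the homology lattice of $A$, then that of $A^\vee$ is $\Hom(\Lambda,\Z_-)$, so $c_v(A^\vee)=2^{a(\Lambda)}=c_v(A)$ for real $v$.
\end{proof}

Let $\psi:B_1\to B_2$ be an isogeny over $K$, and let $\mathcal B_i/\OO_K$ be the N\'eron models. Put $\delta(\psi)=[\Lie\mathcal B_2:\psi(\Lie\mathcal B_1)]$. For $v\mid\infty$, let $z_v(\psi)$ be the order of the cokernel of $B_1(K_v)\to B_2(K_v)$ divided by the order of its kernel. Cassels and Tate proved that the product of $R$ and the period is invariant under isogeny (see the proof of \cite[I.7.3]{adt}). In other words,
\begin{equation}\label{cassels}
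\frac{R(B_1/K)}{R(B_2/K)}=\delta(\psi)\prod_{v\mid\infty}z_v(\psi).
\end{equation}

\begin{lemma}\label{formula}
\leavevmode
\begin{enumerate}
\item If $\psi$ is induced by an inclusion $M_1\subset M_2$ of $G$-lattices of index $n$, then
$$Q(M_1,A)/Q(M_2,A)=\delta(\psi)\,n^{-g[K:\Q]}.$$
\item If $\psi$ is induced by an isogeny $A_1\to A_2$, then $Q(M,A_1)\mid\delta(\psi)\,Q(M,A_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\mid\infty$. On homology, $\psi$ is a map $\Lambda\otimes\Lambda_1\to\Lambda\otimes\Lambda_2$, where $\Lambda_1\subset\Lambda_2$ has finite index $n$. Here $\Lambda$ is the homology of $A$ in Part (i), and $\Lambda=M$ in Part (ii). If $v$ is complex, then $z_v(\psi)=n^{-\operatorname{rank}\Lambda}$.

Let $v$ be real. Put $n_\pm=[\Lambda_2^\pm:\Lambda_1^\pm]$ and
$$\beta=b(\Lambda_2)-b(\Lambda_1)=a(\Lambda_2)-a(\Lambda_1)=e(\Lambda_1)-e(\Lambda_2).$$
Then $n_-\mid n$, and $n_+n_-=2^\beta n$ by \ref{real}. Again by \ref{real}, a summand $\Z$, $\Z_-$, or $\Z[\langle c\rangle]$ of $\Lambda$ contributes to $z_v(\psi)$ the factor $2^\beta/n_+=n_-/n$, $2^\beta/n_-$, or $1/n$, respectively. The factors at $v$ in the definition of $Q$ have ratio $2^{-\beta b(\Lambda)}$. Hence the total contribution of $v$ to the ratio of the two values of $Q$ is
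$$(n_-/n)^{a(\Lambda)}\,n_-^{-b(\Lambda)}\,n^{-e(\Lambda)}.$$
This is the reciprocal of an integer, and in Part (i) it equals $n^{-g}$. Now apply \eqref{cassels}.
\end{proof}

\begin{proposition}\label{lattice}
Let $M_1\subset M_2$ be $G$-lattices such that $M_2/M_1$ is finite cyclic and $M_2=M_1+M_2^I$ for every inertia group $I$. Then $Q(M_2,A)\mid Q(M_1,A)$.
\end{proposition}

\begin{proof}
Let $n=[M_2:M_1]$ and $B_i=M_i\otimes A$. By Lemma \ref{formula} it suffices to show that $n^g$ divides the determinant of $\psi$ on Lie algebras at each finite place $v$. We may assume that the residue characteristic $p$ of $v$ divides $n$, and we may work with N\'eron models over the ring of integers $\OO$ of the maximal unramified extension $K_v^{\nr}$.

Let $I$ be the inertia group, choose $u\in M_2^I$ generating $M_2/M_1$, and put $m=nu$. Then $m\in M_1^I$ and $m\notin pM_1$. Tensoring with $m$ and $u$ gives homomorphisms $i:A\to B_1$ and $j:A\to B_2$ over $K_v^{\nr}$ with $\psi i=nj$. Let $L=FK_v^{\nr}$ and let $\mathcal A$ be the N\'eron model of $A$. Either $L=K_v^{\nr}$ or $A$ has good reduction, so the N\'eron model of $B_1$ over $\OO_L$ is $M_1\otimes\mathcal A_{\OO_L}$. The N\'eron mapping property gives the second arrow in
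$$\Lie\mathcal A\xrightarrow{\ i\ }\Lie\mathcal B_1\longrightarrow M_1\otimes\Lie\mathcal A\otimes_\OO\OO_L .$$
The composite is $x\mapsto m\otimes x\otimes1$, a split injection of $\OO$-modules. Therefore $i(\Lie\mathcal A)$ is a direct summand of $\Lie\mathcal B_1$ of rank $g$. Since $\psi$ maps it into $n\Lie\mathcal B_2$, the determinant is divisible by $n^g$.
\end{proof}

\begin{proposition}\label{etale}
Let $K=\Q$, and let $A_1\to A_2$ be an isogeny of prime degree $p$. Assume that the $A_i$ have good reduction at $p$ and that the induced map $\mathcal A_1\to\mathcal A_2$ of abelian schemes over $\Z_{(p)}$ is \'etale. Then $Q(M,A_1)\mid Q(M,A_2)$.
\end{proposition}

\begin{proof}
Put $B_i=M\otimes A_i$. By Lemma \ref{formula} it suffices to show that $\delta(\psi)=1$. As $\psi$ has $p$-power degree, we may work over $\Z_{(p)}$. Let $S=\OO_F\otimes\Z_{(p)}$. The Weil restriction $\mathcal X_i=\Res_{S/\Z_{(p)}}(M\otimes\mathcal A_{i,S})$ is the N\'eron model of $X_i=\Res_{F/\Q}B_{i,F}$, and $\mathcal X_1\to\mathcal X_2$ is \'etale \cite[Section 7.6]{blr}. The inclusion $B_2\subset X_2$ extends to $\mathcal B_2\to\mathcal X_2$.

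The group scheme $\mathcal Y=\mathcal B_2\times_{\mathcal X_2}\mathcal X_1$ is \'etale over $\mathcal B_2$, and hence smooth. Its generic fiber is the preimage of $B_2$ in $X_1$, whose identity component is $B_1$. By the N\'eron mapping property, the \'etale map $\mathcal Y^0\to\mathcal B_2$ factors through $\mathcal B_1$. Thus $\Lie\mathcal B_1\to\Lie\mathcal B_2$ is surjective.
\end{proof}

\section{Reducing the torsion subgroup}\label{sec3}

Fix a prime $p$. We say that $A/K$ has \emph{\'etale $p$-torsion over $F$} if reduction is injective on both $A(F)[p^\infty]$ and $A^\vee(F)[p^\infty]$ at every prime of $F$ that is ramified over $K$. This is automatic at primes not above $p$. In this section we reduce Theorem \ref{main} to the case of \'etale $p$-torsion, and we make a similar reduction for the lattice.

Assume for the moment that $K=\Q$ and that $p$ ramifies in $F$. The Galois module $A(F)[p^\infty]$ is unramified at each $\ell\neq p$, because either $\ell$ is unramified in $F$ or $A$ has good reduction at $\ell$. Its closure in the abelian scheme over $\Z_{(p)}$ therefore extends to a finite flat group scheme $\mathcal Z(A)$ over $\Z$. We need two auxiliary lemmas about such group schemes, both proved by classical methods.

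\begin{lemma}\label{simple}
Assume that $p\le19$, or that $G$ is $p$-solvable, or that $A/\Q$ is modular. Then every simple subquotient of $\mathcal Z(A)$ is $\Z/p\Z$ or $\mu_p$.
\end{lemma}

\begin{proof}
For $p\le19$ there are no other simple group schemes of $p$-power order over $\Z$, by work of Abrashkin and Fontaine for $p\leq17$ and of Demb\'el\'e and Schoof for $p=19$ (see \cite{fontaine}, \cite{ds19}, and \cite{dsgrh}). Let $p\ge23$, let $V$ be the Galois module of a simple subquotient, and let $\Gamma$ be the image of $G$ in $\operatorname{Aut}(V)$. It is enough to prove that $\Gamma$ is abelian. Indeed, $|\Gamma|$ is then prime to $p$, so $\Q(V)\subset\Q(\mu_p)$ and $|V|=p$. The only group schemes of order $p$ over $\Z$ are $\Z/p\Z$ and $\mu_p$ \cite{to}. Note that $\overline V=V\otimes\overline{\F}_p$ is semisimple.

Suppose that $A/\Q$ is modular. Each constituent of $\overline V$ occurs in the residual representation of a weight $2$ newform of level prime to $p$. A two-dimensional constituent would be odd and irreducible, of conductor $1$ and Serre weight $2$. By \cite{khare} it would arise from $S_2(\mathrm{SL}_2(\Z))=0$. So $\overline V$ is a sum of characters, and $\Gamma$ is abelian.

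Suppose that $G$ is $p$-solvable. By \cite[Corollaire 3.4.4]{raynaud}, the characters of inertia at $p$ occurring in $\overline V$ are products of distinct fundamental characters of some common level $n$. They are therefore of the form $\theta^k$ with $0\le k\le(p^n-1)/(p-1)$, where $\theta$ is one fundamental character of level $n$. Choose $t$ in inertia such that $\theta(t)$ generates $\F_{p^n}^\times$ and the image $\tau\in\Gamma$ of $t$ has order prime to $p$. Normalize Brauer characters so that $\theta(t)$ lifts to $\exp(2\pi i/(p^n-1))$. By the Fong-Swan theorem \cite[Theorem 38]{serre}, irreducible representations of a $p$-solvable group in characteristic $p$ lift to characteristic zero. So $\overline V$ lifts to a faithful unitary representation of $\Gamma$, in which $\|\tau-1\|\le2\pi/(p-1)<1/2$ for the operator norm.

We recall from Frobenius' proof of Jordan's theorem that elements $x,y$ of a finite unitary group with $\|x-1\|,\|y-1\|<1/2$ commute. Put $y_0=y$ and $y_{k+1}=x^{-1}y_kxy_k^{-1}$. Then $\|y_{k+1}-1\|\le2\|x-1\|\,\|y_k-1\|$, so $y_k=1$ for large $k$. If $x$ commutes with $y_{k+1}$ and $W$ is an eigenspace of $x$, then $y_kW$ is $x$-stable and contains no nonzero vector orthogonal to $W$. Hence $y_kW=W$, and $x$ commutes with $y_k$. Descending induction gives the assertion.

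Thus the normal subgroup $\Gamma_0$ generated by $\tau$ is abelian. The inertia group at $p$ in $\Gamma/\Gamma_0$ is a $p$-group. If it were nontrivial, then $\Q_p^{\nr}(V)$ would contain a cyclic extension of $\Q_p^{\nr}$ of degree $p$. Its different would then have valuation at least $2(p-1)/p$, where $\ord(p)=1$. This contradicts Fontaine's upper bound $1+1/(p-1)$ for finite flat group schemes killed by $p$ \cite{fontaine}. So $\Gamma/\Gamma_0$ is unramified at all finite primes, and $\Gamma=\Gamma_0$.
\end{proof}

\begin{lemma}\label{ext}
Let $\mathcal Z/\Z$ be a finite flat commutative group scheme whose simple subquotients are all $\Z/p\Z$ or $\mu_p$. Then $\mathcal Z$ is \'etale or contains $\mu_p$.
\end{lemma}

\begin{proof}
It suffices to split every extension $0\to\Z/p\Z\to\mathcal E\to\mu_p\to0$, since a factor $\mu_p$ can then be moved to the bottom of a composition series. Over $\Z_p$ the connected component $\mathcal E^0$ gives a splitting. Hence $\mathcal E$ is killed by $p$, and its class in $H^1(\Q,\F_p(-1))$ is unramified at every finite prime. Such a class is zero. For $p\le3$ this holds because $\Q(\mu_p)$ has narrow class number one. For $p\ge5$ the $\F_p(-1)$-component of the class group of $\Q(\mu_p)$ modulo $p$ vanishes by Herbrand's theorem \cite[Theorem 6.17]{wash}, the relevant Bernoulli number being $1/6$. So the points of $\mathcal E$ are defined over $\Q(\mu_p)$, in which $p$ is totally ramified. The points of $\mathcal E^0$ thus form a global Galois submodule, and its closure splits the extension.
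\end{proof}

\begin{proposition}\label{reduceA}
Let $K=\Q$. Assume that $p$ is unramified in $F$, or that one of the hypotheses of Lemma \ref{simple} holds. Then there is $A_0/\Q$ isogenous to $A/\Q$, with \'etale $p$-torsion over $F$, such that $Q(M,A_0)\mid Q(M,A)$.
\end{proposition}

\begin{proof}
If $p$ is unramified, take $A_0=A$. Assume that $p$ ramifies. The isogeny class of $A/\Q$ is finite \cite{faltings}. Among its members $A_0$ with $Q(M,A_0)\mid Q(M,A)$, choose one of least stable Faltings height $h$. For an isogeny as in Proposition \ref{etale} we have $h(A_1)=h(A_2)-\frac12\log p$ \cite[Lemma 5]{faltings}. Moreover, $h$ is invariant under duality \cite{raynaudh}.

If $\mu_p\subset\mathcal Z(A_0^\vee)$, then $A_1=(A_0^\vee/\mu_p)^\vee\to A_0$ is \'etale at $p$. So $Q(M,A_1)\mid Q(M,A_0)$ and $h(A_1)<h(A_0)$, a contradiction. If $\mu_p\subset\mathcal Z(A_0)$, put $A_1=A_0/\mu_p$. Then $A_1^\vee\to A_0^\vee$ is \'etale at $p$. Proposition \ref{etale} for $M^\vee$, together with Lemma \ref{dual}, gives the same contradiction. By Lemmas \ref{simple} and \ref{ext}, both $\mathcal Z(A_0)$ and $\mathcal Z(A_0^\vee)$ are \'etale. Reduction is therefore injective on their points.
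\end{proof}

This is the only place where Lemma \ref{simple} is used, which justifies Remark \ref{tate}. We return to an arbitrary number field $K$. Call a $G$-lattice $M$ \emph{$p$-reduced} if $\bigcap_I(M^I+pM)=pM$, where $I$ runs over all inertia groups.

\begin{proposition}\label{reduceM}
Assume that the inertia groups generate $G$ and that $M^G=0$. Then $M$ has finite index in a $p$-reduced $G$-lattice $M_*$ with $Q(M_*,A)\mid Q(M,A)$.
\end{proposition}

\begin{proof}
Put $M_0=M$. If $M_j$ is not $p$-reduced, choose $m\notin pM_j$ lying in every $M_j^I+pM_j$. The class of $m$ modulo $p$ is fixed by each $I$, and so by $G$. Hence $M_{j+1}=M_j+\Z\, m/p$ is a $G$-lattice, and $M_{j+1}=M_j+M_{j+1}^I$ for all $I$. By Proposition \ref{lattice}, $Q(M_{j+1},A)\mid Q(M_j,A)$.

By induction $M_j=M+M_j^I$ for all $I$, so $G$ acts trivially on $M_j/M$. Thus $M_j/M$ lies in the finite group $(M\otimes\Q/\Z)^G\cong H^1(G,M)$, and the process stops.
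\end{proof}

\section{Twists of abelian varieties with \'etale torsion}\label{sec4}

Theorem \ref{main} will follow from Proposition \ref{reduceA} and the next result.

\begin{theorem}\label{core}
Let $F/K$ be a Galois extension of number fields whose group $G$ is generated by the inertia groups. Let $A/K$ have good reduction at the primes that ramify in $F$, and let $M$ be a $G$-lattice with $M^G=0$. Put $B=M\otimes A$, and assume that $B(K)$ and $\Sha(B/K)$ are finite. If $A/K$ has \'etale $p$-torsion over $F$, then $\ord_pQ(M,A)\ge0$. In particular, this holds if no prime above $p$ ramifies in $F/K$.
\end{theorem}

We keep these hypotheses until the theorem is proved. Write $A',M',B'$ for the duals of $A,M,B$, and put
$$Z=A(F)[p^\infty],\qquad Z'=A'(F)[p^\infty],\qquad H=H^1(G,M).$$
Every inertia group acts trivially on $Z$ and $Z'$, because reduction is injective at the ramified primes. Hence $Z\subset A(K)$ and $Z'\subset A'(K)$.

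A point $P\in A(K)$ gives a map of Galois modules $M\to B(\overline K)$, $m\mapsto m\otimes P$. We obtain a homomorphism $H\otimes Z\to H^1(K,B)$, and we denote its image by $C$. These classes are of the kind called visible by Cremona and Mazur \cite{cm}.

\begin{lemma}\label{classes}
We have $|C|=|B(K)[p^\infty]|$.
\end{lemma}

\begin{proof}
Since $M^G=0$, multiplication by $n$ on $M$ gives $(M/nM)^G\cong H[n]$ and an injection $H/nH\to H^1(G,M/nM)$. Write $Z$ as a sum of cyclic groups, and note that $B(F)[p^\infty]=M\otimes Z$. As $H$ is finite, we find that $|B(K)[p^\infty]|=|H\otimes Z|$. We also find that the first of the maps
$$H\otimes Z\longrightarrow H^1(G,B(F)[p^\infty])\longrightarrow H^1(K,B[p^\infty])\longrightarrow H^1(K,B)$$
is injective. The second is inflation, so it is injective. The third has kernel $B(K)\otimes\Q_p/\Z_p=0$.
\end{proof}

\begin{emptyremark}\label{localfacts}
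We will use the following standard facts (see \cite[Section I.3]{adt} and \cite[Section 4]{mazur}). Let $X$ be an abelian variety over a finite extension $L$ of $\Q_\ell$. Let $\Phi$ be its geometric component group, and let $X^0(L)$ be the group of points that reduce to the identity component. By Lang's theorem, $X(L)/X^0(L)$ is the group of Galois invariants of $\Phi$, and the norm $X^0(L_1)\to X^0(L)$ is surjective for every finite unramified $L_1/L$. Call a class in $H^1(L,X)$ \emph{unramified} if it vanishes over $L^{\nr}$. If $X$ has good reduction, then unramified classes are zero.

Tate's pairing $\langle\ ,\ \rangle_L:X^\vee(L)\times H^1(L,X)\to\Q/\Z$ is perfect, and it makes norm adjoint to restriction. In particular, unramified classes are orthogonal to $(X^\vee)^0(L)$. Over $\R$ the pairing is perfect once $X^\vee(\R)$ is replaced by its group of components.
\end{emptyremark}

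For each place $v$ of $K$, fix an embedding of $F$ in $\overline K_v$, and let $C_v$ be the image of $C$ in $H^1(K_v,B)$.

\begin{proposition}\label{local}
Let $v$ be a finite place with inertia group $I$. There is a subgroup $U_v\subset B'(K_v)$ such that
\begin{enumerate}[label=(\alph*)]
\item the index of $U_v$ divides $c_v(B')$,
\item $U_v$ is orthogonal to $C_v$, and
\item $U_v\cap(M'\otimes Z')\subset (M')^I\otimes Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $I$ is trivial, then the classes in $C_v$ are unramified, and we take $U_v=(B')^0(K_v)$. Assume that $I$ is nontrivial, so that $A$ has good reduction at $v$. Put $\Gamma_v=\Gal(\overline K_v/K_v)$. Let $\widetilde A$ be the group of geometric points of the reduction of $A$, on which inertia acts trivially. Reduction induces a $\Gamma_v$-equivariant map
$$r:B(K_v^{\nr})\longrightarrow\Psi:=(M\otimes\widetilde A)^I/(M^I\otimes\widetilde A).$$
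The group $\Psi$ embeds in $((M/M^I)\otimes\widetilde A)^I$, which is killed by $|I|$. So $\Psi$ is finite. Since $M^I$ is a direct summand of the group $M$ and $Z$ injects into $\widetilde A$, we have
\begin{equation}\label{kernel}
\ker(r)\cap(M\otimes Z)=M^I\otimes Z.
\end{equation}
We define $r':B'(K_v^{\nr})\to\Psi'$ in the same way, and the analogue of \eqref{kernel} holds for it.

Let $L/K_v$ be finite, unramified, and so large that its absolute Galois group acts trivially on $\Psi'$. Every point of $(B')^0(L)$ is a norm from the unramified extension of $L$ of degree $|\Psi'|$, and is therefore killed by $r'$. So $r'$ factors through the geometric component group $\Phi'$ of $B'$. Put $\Phi_1=\ker(\Phi'\to\Psi')$. Then
\begin{equation}\label{tam}
c_v(B')=|\Phi_1^{\Gamma_v}|\cdot|r'(B'(K_v))|.
\end{equation}

\underline{Case 1:} $v\nmid p$. The group $Z$ lies in the divisible subgroup $A[p^\infty]$ of $A(K_v^{\nr})$, and $H$ is finite. Hence the classes in $C_v$ are unramified. We again take $U_v=(B')^0(K_v)$. It lies in $\ker(r')$, so (c) holds.

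\underline{Case 2:} $v\mid p$. Let $U_v$ consist of the points of $B'(K_v)$ that are killed by $r'$ and orthogonal to $C_v$. Then (b) and (c) hold, and the index of $U_v$ divides $|C_v|\cdot|r'(B'(K_v))|$. By \eqref{tam}, it remains to show that $|C_v|$ divides $|\Phi_1^{\Gamma_v}|$. We compare both numbers with the invariants of
$$Y=(M\otimes Z)^I/(M^I\otimes Z).$$

\begin{claim}
The number $|C_v|$ divides $|Y^{\Gamma_v}|$.
\end{claim}

Let $H_v$ be the image of $H$ in $H^1(I,M)$. If $h\in H$ maps to zero in $H_v$, then over $K_v$ it comes from $H^1(K_v^{\nr}/K_v,M^I)$. For $P\in Z$, the class of $h\otimes P$ in $C_v$ then comes from an unramified class of the abelian variety $M^I\otimes A$ over $K_v$. This variety has good reduction, so the class is zero. Thus $C_v$ is a quotient of $H_v\otimes Z$.

Write $Z=\bigoplus_i\Z/n_i\Z$. Then $Y\cong\bigoplus_iH^1(I,M)[n_i]$ as a $\Gamma_v$-module. Since $\Gamma_v$ fixes $H_v$ pointwise, $Y^{\Gamma_v}$ contains $\bigoplus_iH_v[n_i]$, which has order $|H_v\otimes Z|$. The claim follows.

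\begin{claim}
The number $|Y^{\Gamma_v}|$ divides $|\Phi_1^{\Gamma_v}|$.
\end{claim}

Choose a finite unramified $L/K_v$ whose absolute Galois group acts trivially on $(M\otimes Z)^I$, $\Psi$, and $\Phi'$. For $x\in(M\otimes Z)^I$, let $\xi_x\in H^1(L,B[p^\infty])$ be the class of the unramified homomorphism that sends Frobenius to $x$. We have $\sigma\xi_x=\xi_{\sigma x}$ for $\sigma\in\Gamma_v$. By \ref{localfacts}, $\langle y,\xi_x\rangle_L$ vanishes if $y\in(B')^0(L)$ or $x\in M^I\otimes Z$. We obtain a $\Gamma_v$-invariant pairing $\Phi'\times Y\to\Q/\Z$.

We will show that the resulting map $Y\to\Hom(\Phi_1,\Q/\Z)$ is injective. This implies the claim: $Y^{\Gamma_v}$ then embeds in the dual of the coinvariants of $\Phi_1$, and these have order $|\Phi_1^{\Gamma_v}|$ because $\Gamma_v$ acts through a cyclic quotient.

Let $x\notin M^I\otimes Z$. Put $W=M\otimes\widetilde A[p^\infty]$, and let $\widetilde\xi_x$ be the image of $\xi_x$ in $H^1(L,W)$. Suppose that $\widetilde\xi_x=0$. Then the reduction of $x$ equals $(\mathrm{Frob}_L-1)w$ for some $w\in W^I$. As $\mathrm{Frob}_L$ acts trivially on $\Psi$, we get $r(x)=0$, contrary to \eqref{kernel}. So $\widetilde\xi_x\ne0$. By local duality, some class in $H^1(L,T)$ pairs nontrivially with $\widetilde\xi_x$, where $T=\Hom(W,\mu_{p^\infty})$. The Weil pairing identifies $T$ with a submodule of $T_pB'$.

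We show that every class in $H^1(L,T)$ comes from a point, by the rank argument of \cite[Section 2]{greenberg}. Let $\mathcal T$ be the formal group of the multiplicative part of the $p$-divisible group of $A'$. Its dimension equals its height. Let $\overline{\mathfrak m}$ be the maximal ideal of the ring of integers of $\overline K_v$, and put $J=M'\otimes\mathcal T(\overline{\mathfrak m})$. This Galois module is $p$-divisible, its Tate module is $T$, and it maps to the kernel of reduction in $B'(\overline K_v)$. By the logarithm and Hilbert's Theorem 90, $H^0(L,J)$ is a finitely generated $\Z_p$-module of rank $[L:\Q_p]\operatorname{rank}T$. Kummer theory gives an exact sequence
$$0\longrightarrow H^0(L,J)\longrightarrow H^1(L,T)\longrightarrow T_pH^1(L,J).$$
We have $H^0(L,T)=0$, because an open subgroup of inertia acts on $T$ by the cyclotomic character. The group $H^2(L,T)$ is dual to $H^0(L,W)$, which is finite because an abelian variety over a finite field has finitely many points. By the local Euler characteristic formula, $H^1(L,T)$ also has rank $[L:\Q_p]\operatorname{rank}T$. The last term of the sequence is torsion-free, so $H^0(L,J)=H^1(L,T)$.

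Hence there is $y_0\in H^0(L,J)$ whose Kummer class pairs nontrivially with $\widetilde\xi_x$. Its image $y\in B'(L)$ reduces to zero, so the class of $y$ lies in $\Phi_1$. Tate's pairing is, up to sign, the cup product with the Kummer class. Therefore $\langle y,\xi_x\rangle_L\neq0$. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Lemma \ref{dual} and Proposition \ref{reduceM}, applied to $M'$ and $A'$, we may assume that $M'$ is $p$-reduced. For finite $v$, choose $U_v$ as in Proposition \ref{local}. For real $v$, let $U_v\subset B'(K_v)$ be the annihilator of $C_v$. In the real case $C_v$ lies in the image of $H^1(K_v,M)\otimes A(K_v)$, a group of order $c_v(A)^{b_v(M)}$, so the index of $U_v$ divides this number. Let
$$\Pi=\prod_vB'(K_v)/U_v,$$
where $v$ runs over the finite and real places. Then
\begin{equation}\label{bound}
|\Pi|\quad\text{divides}\quad\prod_{v\nmid\infty}c_v(B)\cdot\prod_{v\text{ real}}c_v(A)^{b_v(M)}.
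\end{equation}

The diagonal map $B'(K)[p^\infty]\to\Pi$ is injective. Indeed, let $y\in B'(K)[p]$ be in its kernel. By Property (c) and the $G$-invariance of $y$, we have $y\in(M')^I\otimes Z'[p]$ for every inertia group $I$. The coordinates of $y$ with respect to a basis of $Z'[p]$ thus lie in $\bigcap_I((M')^I+pM')/pM'=0$.

The sum of the local pairings defines a map $C\to\Hom(\Pi,\Q/\Z)$. By local duality its kernel is $C\cap\Sha(B/K)$. By global reciprocity its image annihilates $B'(K)$. Therefore
$$|C|\cdot|B'(K)[p^\infty]|\quad\text{divides}\quad|\Sha(B/K)|\cdot|\Pi|.$$
The theorem now follows from Lemma \ref{classes} and \eqref{bound}.
\end{proof}

\begin{remark}\label{sharp}
Let $E/\Q$ be the curve $y^2+xy+y=x^3-x^2-x$ of conductor $17$. Its twist $B=E^{-3}$ is $y^2+xy=x^3-x^2-6x-1$. We have $c_\infty(E)=c_3(B)=2$ and $c_{17}(B)=1$. The torsion subgroup of $B(\Q)$ has order $2$, and a descent by $2$-isogeny gives rank $0$ and $\Sha(B/\Q)[2]=0$. Thus the $2$-part of Corollary \ref{quadratic}(i) is an equality here, and neither $c_\infty$ nor $c_3$ can be dropped. The rank zero hypothesis is needed as well, by the example 171b2 of \cite[Section 3]{mel}.
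\end{remark}

\begin{remark}
Over number fields, the hypothesis of \'etale $p$-torsion in Theorem \ref{core} cannot be removed, even for odd $p$. Let $K=\Q(\sqrt{21})$, which has class number one, and let $\mathfrak p$ be its prime above $3$. The character $x\mapsto(\frac{x}{\mathfrak p})\operatorname{sgn}(x)$ is trivial on the units $-1$ and $(5+\sqrt{21})/2$. So there is a quadratic extension $F/K$ in which $\mathfrak p$ is the only ramified finite prime. The curve
$$B:\ y^2-3xy+4y=x^3$$
has conductor $90$ and a rational point of order $3$. Its reduction is split I$_6$ at $2$, III at $3$, and nonsplit I$_1$ at $5$. Over $K$ it has type I$_0^*$ at $\mathfrak p$, so it is the twist by $F/K$ of a curve with good reduction at $\mathfrak p$. Its Tamagawa product over $K$ is divisible by $3$ exactly once.

We apply descent by $3$-isogeny to $B$ and $B^{21}$ over $\Q$. For $B$, one Selmer group consists of cubic characters unramified outside $3$ and trivial at $2$, so it is zero. The other lies in $\langle2,3\rangle\subset\Q^\times/\Q^{\times3}$. The Tamagawa numbers of $B^{21}$ and of its $3$-isogenous curve are prime to $3$. Their two Selmer groups therefore lie in the minus parts of the $3$-units modulo cubes of $\Q(\sqrt{-7})$ and $K$, which have dimensions $0$ and $1$. Both $B$ and $B^{21}$ have root number $1$, so by the $3$-parity theorem \cite{dd} their $3$-Selmer groups have dimensions $1$ and $0$. Hence $B(K)$ is finite and $\Sha(B/K)[3]=0$, while $9$ divides $|B(K)|^2$. The divisibility fails at $3$.
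\end{remark}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Minkowski's theorem, the inertia groups generate $G$. Let $p$ be any prime in Part (i), or a prime as in Part (ii). Proposition \ref{reduceA} provides $A_0/\Q$ with \'etale $p$-torsion over $F$ and $Q(M,A_0)\mid Q(M,A)$. By Theorem \ref{core}, $\ord_pQ(M,A)\ge\ord_pQ(M,A_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
If $A/\Q$ is modular, then so is $B/\Q$, and the finiteness assertion is Kato's theorem \cite[Corollary 14.3]{kato}.

Let $q$ be a prime with $q\mid D$ and $q\nmid N$. Write $D=D_qD'$, where $D_q$ is the prime discriminant at $q$. Then $A^{D'}$ has good reduction at $q$, and $c_\infty(A^{D'})=c_\infty(A)$ by \ref{real}. Apply Theorem \ref{main} to $A^{D'}$, the field $\Q(\sqrt{D_q})$, and the nontrivial lattice $M$ of rank one. Since $b(M)\le1$, the first assertion of Part (i) follows. If $D$ is positive and coprime to $N$, apply the theorem to $A$ and $\Q(\sqrt D)$ instead. In that case $b(M)=0$.

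If $\ell\nmid N$, then $B$ acquires good reduction over an extension of $\Q_\ell$ of degree at most $2$. Its component group is killed by that degree \cite[Theorem 1]{ell}, so $c_\ell(B)$ is a power of $2$. This gives Part (ii).
\end{proof}

We close with a consequence that involves no twist in its statement.

\begin{corollary}
Let $A/\Q$ be an abelian variety of conductor $N$, and let $L$ be a number field of discriminant coprime to $N$ such that $A(L)$ and $\Sha(A/L)$ are finite. Assume that $A/\Q$ is modular or that the Galois closure of $L/\Q$ is solvable. Then $R(A/L)$ is an integer multiple of $R(A/\Q)$.
\end{corollary}

\begin{proof}
Let $M_1$ be the permutation lattice on the $n$ embeddings of $L$ in $\overline\Q$, and let $s$ be the sum of these embeddings. Then $b(M_1)=0$ and $M_1\otimes A=\Res_{L/\Q}A_L$. Weil restriction preserves each term of $R$ (see \cite{milne72}), so $Q(M_1,A)=R(A/L)$. Put $M_2=M_1+\Z\,s/n$. Then $M_2=\Z\,s/n\oplus M$, where $M$ is the kernel of the degree map, and $M^G=0$. By Proposition \ref{lattice}, $R(A/L)$ is an integer multiple of $Q(M_2,A)=R(A/\Q)\,Q(M,A)$. The last factor is an integer by Theorem \ref{main}.
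\end{proof}

\end{document}
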